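\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Waff}{\widetilde{W}}
\newcommand{\Saff}{\widetilde{S}}
\newcommand{\Wext}{\widehat{W}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\Reduced}{\mathtt{Red}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\depth}{depth}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{Explicit automata for cells in affine Weyl groups}
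\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Waff$ be an affine Weyl group with root system $\Phi$. For a root $\alpha$, let $m(\alpha)$ be the largest coefficient occurring in a root of the same length. We show that the Kazhdan--Lusztig cells of $\Waff$ are unions of regions of the arrangement $(\alpha,v)=k$, $-m(\alpha)<k\leq m(\alpha)$. This gives one explicit automaton for the reduced expressions of all left and two-sided cells. The bound on $k$ is optimal in every classical type except $\widetilde C_{3}$. It proves a conjecture of Gunnells in types $\widetilde B_{n}$ and $\widetilde D_{n}$, and we show that his conjecture is false in type $\widetilde C_{n}$ for all $n\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\subsection{}
Let $\Waff$ be the affine Weyl group of an irreducible root system $\Phi$. Kazhdan and Lusztig \cite{KL} partitioned $\Waff$ into left, right, and two-sided \emph{cells}. Deciding from the definition whether two elements lie in the same cell requires information about infinitely many Kazhdan--Lusztig polynomials. Casselman conjectured, for any Coxeter group, that the set $\Reduced(C)$ of reduced expressions of the elements of a cell $C$ is nevertheless accepted by a finite state automaton. Gunnells \cite{Gu} proved this for $\Waff$. We refer to \cite{BGS,GLP} for other Coxeter groups and for unequal parameters; here all parameters are equal.

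The states of Gunnells's automaton are the regions of an arrangement of root hyperplanes $H_{\alpha,k}=\{v\mid(\alpha,v)=k\}$. Given a function $\nu\colon\Phi^{+}\to\Z_{\geq0}$ that depends only on the length of the root, put
\[
\sH_{\nu}=\{H_{\alpha,k}\mid\alpha\in\Phi^{+},\ -\nu(\alpha)\leq k\leq\nu(\alpha)+1\}.
\]
For constant $\nu=N$ this is the extended Shi arrangement $\sH_{N}$. Gunnells shows that every cell is a union of regions of $\sH_{N}$ once $N$ is large enough. His argument rests on a theorem of Du \cite{Du91}, that cells are finite unions of polyhedra. It yields no value of $N$, and leaves open whether $N$ must grow with the rank.

\subsection{}
This paper is concerned with how many hyperplanes are really needed. In type $\widetilde A_{n}$ the answer $N=0$ is due to Shi \cite{Shi86}. In general there is the following proposal \cite[Conjecture 4.9]{Gu}. When $\Phi$ is simply-laced we regard all roots as long.

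\begin{conjecture}[Gunnells]\label{conj:gunnells}
Let $\nu(\alpha)$ be $1$ if $\alpha$ is long and $0$ if $\alpha$ is short. Then every cell of $\Waff$ is a union of regions of $\sH_{\nu}$.
\end{conjecture}

In \cite{Gu} this is checked for $\widetilde C_{2}$, $\widetilde G_{2}$, $\widetilde C_{3}$, and the canonical left cells of $\widetilde B_{3}$.

\subsection{}\label{ss:results}
For $\alpha\in\Phi$, let $m(\alpha)$ be the largest coefficient of a simple root in any root of the same length as $\alpha$. Our main result (Theorem \ref{thm:main}) is that, in all types, the cells are unions of regions of $\sH_{\nu}$ for
\[
\nu(\alpha)=m(\alpha)-1.
\]
The values of this function are as follows, where $n\geq3$ for $B_{n}$ and $C_{n}$.
\[
\begin{array}{c|cccccccccc}
\Phi&A_{n}&B_{n}&C_{2}&C_{n}&D_{n}&E_{6}&E_{7}&E_{8}&F_{4}&G_{2}\\ \hline
\alpha\text{ long}&0&1&1&1&1&2&3&5&3&2\\
\alpha\text{ short}&&0&0&1&&&&&2&1
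\end{array}
\]
Thus $N=1$ suffices for all classical groups, and $N=5$ for all groups. In type $A$ we recover Shi's value. In types $\widetilde B_{n}$ and $\widetilde D_{n}$ we obtain Conjecture \ref{conj:gunnells}.

In type $\widetilde C_{n}$ our arrangement is larger than the conjectured one, and this cannot be avoided: Conjecture \ref{conj:gunnells} is false for $\widetilde C_{n}$ whenever $n\geq4$. In fact no classical entry of the table can be lowered, apart from the short roots of $C_{3}$ (Theorem \ref{thm:sharp}). We do not determine the smallest possible $\nu$ for $\widetilde F_{4}$, $\widetilde E_{6}$, $\widetilde E_{7}$, $\widetilde E_{8}$.

\subsection{}
The proof does not use Du's theorem or any combinatorial description of cells. It has two ingredients.

The first is known. Gaitsgory \cite{Ga} attached to each representation of the Langlands dual group a central perverse sheaf on the affine flag variety, with a monodromy automorphism. Bezrukavnikov \cite{Be} showed that this monodromy recovers the unipotent class that Lusztig \cite{L4} assigns to a two-sided cell. It follows that the two-sided cell of $w$ is determined by which powers of the monodromy minus the identity kill the simple perverse sheaf attached to $w$. Only the fundamental representations are needed.

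The second is a wall-crossing statement (Proposition \ref{prop:cross}). It says that this vanishing is unchanged when $w$ crosses a hyperplane, unless the reflection in that hyperplane is a quotient of two elements in the support of the central sheaf. The support is controlled by a weight polytope, through an argument of Kottwitz and Rapoport \cite{KR}. The numbers $m(\alpha)$ measure the width of these polytopes.

\section{Background}\label{s:background}

\subsection{}\label{ss:alcoves}
We begin with alcoves; see \cite{Hu} for details. Let $\Phi$ be an irreducible reduced root system spanning a Euclidean space $V$, with Weyl group $W$, positive roots $\Phi^{+}$, and simple roots $\alpha_{1},\dotsc,\alpha_{r}$. Put $\alpha^{\vee}=2\alpha/(\alpha,\alpha)$. The group $\Waff$ is generated by the reflections
\[
s_{\alpha,k}(v)=v-\bigl((\alpha,v)-k\bigr)\alpha^{\vee}\qquad(\alpha\in\Phi^{+},\ k\in\Z)
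\]
in the hyperplanes $H_{\alpha,k}$. From now on \emph{hyperplane} means one of the $H_{\alpha,k}$. The Coxeter generators $\Saff$ are the reflections in the walls of the alcove
\[
A_{0}=\{v\mid0<(\alpha,v)<1\text{ for all }\alpha\in\Phi^{+}\}.
\]
The \emph{depth} of $H_{\alpha,k}$ is $k-1$ if $k\geq1$, and $-k$ if $k\leq0$. So $\sH_{\nu}$ consists of the $H_{\alpha,k}$ of depth at most $\nu(\alpha)$.

We identify $w\in\Waff$ with the alcove $wA_{0}$. For $s\in\Saff$, the alcoves $w$ and $ws$ are separated by a single hyperplane, whose reflection is $wsw^{-1}$. A subset of $\Waff$ is a \emph{union of regions} of $\sH_{\nu}$ if, for each component of the complement of $\sH_{\nu}$, it contains either all or none of the alcoves in that component. With our convention the cells in question are the right and two-sided ones. In \cite{Gu} the group acts on the right, which replaces $w$ by $w^{-1}$ and right cells by left cells.

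Let $\omega_{1},\dotsc,\omega_{r}$ be the basis of $V$ dual to the simple roots, and let $\Lambda$ be its $\Z$-span. Write $\tau_{\mu}$ for translation by $\mu\in\Lambda$. The extended group $\Wext=W\ltimes\Lambda$ equals $\Waff\rtimes\Omega$, where $\Omega$ is the stabilizer of $A_{0}$. The length $\ell(u)$ counts the hyperplanes separating $uA_{0}$ from $A_{0}$. The Bruhat order on $\Wext$ is generated by the relations $tu<u$, where $t$ is the reflection in such a hyperplane. A \emph{lower set} is a subset closed under going down in this order.

For $\alpha\in\Phi$, let $\alpha^{+}$ be the dominant root in $W\alpha$. It is the highest root of the same length as $\alpha$. Then $(\omega_{i},\alpha^{+})$ is the coefficient of $\alpha_{i}$ in $\alpha^{+}$, and
\[
m(\alpha)=\max_{i}\,(\omega_{i},\alpha^{+}).
\]

\subsection{}\label{ss:cells}
Next we list what we need about cells. Let $L(w),R(w)\subset\Saff$ be the left and right descent sets. Let $\leq_{L},\leq_{R},\leq_{LR}$ be the preorders of \cite{KL}, with the identity as maximal element. Thus $\leq_{R}$ is generated by the relations $y\leq_{R}w$ for which the Kazhdan--Lusztig basis element $C_{y}$ occurs in $C_{w}C_{s}$ for some $s\in\Saff$. In particular $ws\leq_{R}w$ if $ws>w$. For a subset $J\subsetneq\Saff$, let $w_{J}$ be the longest element of the subgroup it generates. Lusztig's function $a\colon\Waff\to\Z_{\geq0}$ has the following properties \cite{L1,L2}.
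\begin{enumerate}
\item[(C1)] If $y\leq_{LR}w$ then $a(y)\geq a(w)$. Moreover $a(w^{-1})=a(w)$ and $a(w_{J})=\ell(w_{J})$. Hence $a(w)\geq\ell(w_{J})$ if $J\subset L(w)$ or $J\subset R(w)$.
\item[(C2)] If $y\leq_{R}w$ and $a(y)=a(w)$, then $y$ and $w$ lie in the same right cell.
\item[(C3)] Each right cell contains a distinguished involution.
\item[(C4)] The restriction of $a$ to a standard parabolic subgroup is the $a$-function of that subgroup.
\end{enumerate}

Let $G$ be the adjoint group with root system $\Phi$, and let $G^{\vee}$ be its Langlands dual over $\Ql$. The weight lattice of $G^{\vee}$ is $\Lambda$. Cells and the $a$-function extend to $\Wext$, and Lusztig \cite[Theorem 4.8]{L4} gave a bijection between the two-sided cells of $\Wext$ and the unipotent classes of $G^{\vee}$. For $w\in\Waff$, let $u_{w}$ lie in the class attached to the cell of $w$. Let $h_{w}$ be the dominant semisimple element of an $\mathfrak{sl}_{2}$-triple for this class. We regard $h_{w}$ as a vector in $V$, so that it acts on a weight space of weight $\mu$ by $(\mu,h_{w})$. Since $h_{w}$ determines the class \cite{CM}, we have:
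\begin{enumerate}
\item[(C5)] If $h_{y}=h_{w}$, then $a(y)=a(w)$.
\end{enumerate}
For dominant $\lambda\in\Lambda$, let $E_{\lambda}$ be the irreducible representation of $G^{\vee}$ of highest weight $\lambda$. The largest eigenvalue of $h_{w}$ on $E_{\lambda}$ is $(\lambda,h_{w})$. By the representation theory of $\mathfrak{sl}_{2}$, for $j\geq0$,
\begin{equation}\label{eq:jordan}
(u_{w}-1)^{j}\neq0\text{ on }E_{\lambda}\quad\Longleftrightarrow\quad j\leq(\lambda,h_{w}).
\end{equation}

\subsection{}\label{ss:sheaves}
Let $\sD$ be the Iwahori-equivariant derived category of $\Ql$-sheaves on the affine flag variety of $G$ over $\overline{\mathbb F}_{p}$, where $p\neq\ell$. Let $\sP\subset\sD$ be the subcategory of perverse sheaves. Convolution $*$ makes $\sD$ monoidal. For a morphism $f$ and an object $X$ we write $f*X$ for $f*\mathrm{id}_{X}$.

The Iwahori orbits are indexed by $\Wext$. Each $w\in\Wext$ gives a standard object $\Delta_{w}$, a costandard object $\nabla_{w}$, and a simple object $\IC_{w}$ in $\sP$. The unit is $\delta=\IC_{1}$. The following facts are standard; see \cite[\S3]{AB}.
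\begin{enumerate}
\item[(S1)] $\Hom(\Delta_{x},\nabla_{y}[n])=0$ for all $n$ if $x\neq y$. The space $\Hom(\Delta_{w},\nabla_{w})$ is spanned by a morphism $c_{w}$ with image $\IC_{w}$. The kernel and cokernel of $c_{w}$ have only composition factors $\IC_{y}$ with $y<w$.
\item[(S2)] If $\ell(xy)=\ell(x)+\ell(y)$, then $\Delta_{x}*\Delta_{y}\cong\Delta_{xy}$ and $\nabla_{x}*\nabla_{y}\cong\nabla_{xy}$. The morphism $c_{x}*c_{y}$ is an isomorphism over the orbit of $xy$, so it is a nonzero multiple of $c_{xy}$.
\item[(S3)] $\Delta_{x}$ is invertible for convolution, with inverse $\nabla_{x^{-1}}$. The map $x\mapsto[\Delta_{x}]$ identifies $\Z[\Wext]$ with the Grothendieck ring of $\sD$.
\item[(S4)] For $s\in\Saff$, the object $\IC_{w}*\IC_{s}$ is a direct sum of shifts of the $\IC_{y}$ for which $C_{y}$ occurs in $C_{w}C_{s}$, and each of these appears.
\end{enumerate}

\subsection{}\label{ss:central}
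Finally we recall the central sheaves. Gaitsgory \cite[Theorems 1 and 2]{Ga} constructed a monoidal functor $Z\colon\Rep(G^{\vee})\to\sD$ with values in $\sP$, together with a unipotent automorphism $M$, the monodromy. We write $Z_{\lambda}=Z(E_{\lambda})$.
\begin{enumerate}
\item[(Z1)] The functor $Z(E)*(-)$ preserves $\sP$ and is exact on it. There are natural isomorphisms $Z(E)*X\cong X*Z(E)$, compatible with $M$ \cite[\S3.2]{BO}.
\item[(Z2)] The class of $Z(E)$ in $\Z[\Wext]$ is $\sum_{\mu}n_{\mu}\tau_{\mu}$, where $n_{\mu}$ is the multiplicity of the weight $\mu$ in $E$ \cite{Ga}, \cite[\S3]{AB}.
\end{enumerate}

Let $\cc$ be a two-sided cell of $\Wext$. Let $\sP_{\leq\cc}$ and $\sP_{<\cc}$ be the Serre subcategories of $\sP$ generated by the $\IC_{y}$ with $y\leq_{LR}\cc$ and $y<_{LR}\cc$ respectively. Both are stable under $Z(E)*(-)$. We use the following theorem of Bezrukavnikov \cite[Theorems 1 and 2]{Be}, which is restated in \cite[\S3.4]{BO}.
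\begin{enumerate}
\item[(Z3)] Let $d\in\cc$ be a distinguished involution. There are a subgroup $H\subset G^{\vee}$, a conjugate $u$ of $u_{d}$ commuting with $H$, and an equivalence of $\Rep(H)$ with a full subcategory of $\sP_{\leq\cc}/\sP_{<\cc}$. Under this equivalence the functor $E\mapsto Z(E)*\IC_{d}$ becomes restriction to $H$, and $M*\IC_{d}$ becomes the action of $u$.
\end{enumerate}

\section{Crossing a wall}\label{s:wall}

\subsection{}
Our first task is to free (Z3) from the quotient category and from the choice of $d$. Write $M_{\lambda}$ for the monodromy of $Z_{\lambda}$.

\begin{proposition}\label{prop:monodromy}
Let $w\in\Waff$, let $\lambda\in\Lambda$ be dominant, and let $j\geq0$. Then $(M_{\lambda}-1)^{j}*\IC_{w}\neq0$ if and only if $j\leq(\lambda,h_{w})$.
\end{proposition}

\begin{proof}
Put $\eta=(M_{\lambda}-1)^{j}$. If $\eta*\IC_{w}=0$, then $\eta*X=0$ for every direct summand $X$ of $\IC_{w}*\IC_{s}$. By (S4) and induction, $\eta*\IC_{y}=0$ for all $y\leq_{R}w$. So the vanishing of $\eta*\IC_{w}$ depends only on the right cell of $w$. The same is true of $h_{w}$, so by (C3) we may assume that $w=d$ is a distinguished involution. Let $\cc$ be its two-sided cell in $\Wext$.

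Let $K\in\sP$ be the image of $\eta*\IC_{d}$. By (Z3) and \eqref{eq:jordan}, $K$ lies in $\sP_{<\cc}$ if and only if $j>(\lambda,h_{d})$. It remains to see that $K\in\sP_{<\cc}$ forces $K=0$. Since $Z$ is monoidal, $Z(E_{\lambda}^{*})$ is dual to $Z_{\lambda}$, and so
\[
\Hom(Z_{\lambda}*\IC_{d},K)\cong\Hom(\IC_{d},Z(E_{\lambda}^{*})*K).
\]
If $K\in\sP_{<\cc}$, then $Z(E_{\lambda}^{*})*K$ is a perverse sheaf not having $\IC_{d}$ as a composition factor, so the right side is zero. But $K$ is a quotient of $Z_{\lambda}*\IC_{d}$. Hence $K=0$.
\end{proof}

\subsection{}
Now we compare adjacent alcoves. We write $\langle\,\cdots\rangle$ for the full triangulated subcategory of $\sD$ generated by a collection of objects. By (S1), the cone of $c_{s}$ lies in $\langle\delta\rangle$ for each $s\in\Saff$.

\begin{lemma}\label{lem:support}
Let $B\subset\Wext$ be a lower set, and let $F\in\sP$ have only composition factors $\IC_{u}$ with $u\in B$. Then for all $y\in\Wext$,
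\[
F*\Delta_{y}\in\langle\Delta_{uy}\mid u\in B\rangle,\qquad F*\nabla_{y}\in\langle\nabla_{uy}\mid u\in B\rangle.
\]
\end{lemma}

\begin{proof}
By (S1) and induction on length, $F\in\langle\Delta_{u}\mid u\in B\rangle$. So we may assume $F=\Delta_{u}$ with $u\in B$.

Let $s\in\Saff$. By (S2) and (S3), one of the objects $\Delta_{s}*\Delta_{y}$ and $\nabla_{s}*\Delta_{y}$ is isomorphic to $\Delta_{sy}$. The cone of $c_{s}*\Delta_{y}$ lies in $\langle\Delta_{y}\rangle$. Therefore $\Delta_{s}*\Delta_{y}\in\langle\Delta_{y},\Delta_{sy}\rangle$. In the same way $\Delta_{s}*\nabla_{y}\in\langle\nabla_{y},\nabla_{sy}\rangle$. For $\omega\in\Omega$, convolution on the left with $\Delta_{\omega}=\nabla_{\omega}$ takes $\Delta_{y}$ to $\Delta_{\omega y}$ and $\nabla_{y}$ to $\nabla_{\omega y}$.

Now write $u=s_{1}\dotsb s_{n}\omega$ with $n=\ell(u)$, and apply these statements one factor at a time. Every element obtained by deleting some of the $s_{i}$ lies in $B$, and the lemma follows.
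\end{proof}

\begin{proposition}\label{prop:cross}
Let $B$ and $F$ be as in Lemma \ref{lem:support}, and suppose that $F*(-)$ preserves $\sP$. Let $w\in\Waff$ and $s\in\Saff$, and put $t=wsw^{-1}$. Assume that $Bt\cap B=\varnothing$. Then for every endomorphism $\eta$ of $F$,
\[
\eta*\IC_{w}=0\quad\Longleftrightarrow\quad\eta*\IC_{ws}=0.
\]
\end{proposition}

\begin{proof}
The functor $F*(-)$ is exact on $\sP$. So for any $y$ the morphism $\eta*c_{y}$ factors as
\[
F*\Delta_{y}\twoheadrightarrow F*\IC_{y}\xrightarrow{\ \eta*\IC_{y}\ }F*\IC_{y}\hookrightarrow F*\nabla_{y}.
\]
Thus $\eta*\IC_{y}=0$ if and only if $\eta*c_{y}=0$.

The statement is symmetric in $w$ and $ws$, so assume $w<ws$. Put $X=F*\Delta_{w}$ and $Y=F*\nabla_{w}$, and let $f=\eta*c_{w}\colon X\to Y$. By (S2), $\eta*c_{ws}$ is a nonzero multiple of $f*c_{s}$. It is therefore enough to show that $f*c_{s}=0$ implies $f=0$, the converse being clear.

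We claim that
\begin{equation}\label{eq:vanish}
\Hom(X*\Delta_{s},Y[n])=0\qquad\text{for all }n\in\Z.
\end{equation}
Indeed $X*\Delta_{s}\cong F*\Delta_{tw}$. By Lemma \ref{lem:support}, this object lies in $\langle\Delta_{utw}\mid u\in B\rangle$, while $Y$ lies in $\langle\nabla_{u'w}\mid u'\in B\rangle$. Since $Bt\cap B=\varnothing$, we never have $utw=u'w$. So \eqref{eq:vanish} follows from (S1).

Now $f*c_{s}$ is the composite
\[
X*\Delta_{s}\xrightarrow{\ f*\Delta_{s}\ }Y*\Delta_{s}\xrightarrow{\ Y*c_{s}\ }Y*\nabla_{s}.
\]
The cone of $Y*c_{s}$ lies in $\langle Y\rangle$. By \eqref{eq:vanish}, composition with $Y*c_{s}$ is injective on $\Hom(X*\Delta_{s},Y*\Delta_{s})$. Hence $f*c_{s}=0$ implies $f*\Delta_{s}=0$. As $\Delta_{s}$ is invertible, $f=0$.
\end{proof}

\subsection{}
To apply this to $F=Z_{\lambda}$ we need a suitable lower set. Let $P_{\lambda}$ be the convex hull of $W\lambda$. Fix a point $v\in A_{0}$, and put
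\[
B_{\lambda}=\{u\in\Wext\mid u(v)-v\in P_{\lambda}\}.
\]
Part (1) of the next lemma is the argument of Kottwitz and Rapoport \cite{KR} that admissible alcoves are permissible.

\begin{lemma}\label{lem:polytope}
Let $\lambda\in\Lambda$ be dominant.
\begin{enumerate}
\item $B_{\lambda}$ is a lower set, and it contains every $u$ for which $\IC_{u}$ is a composition factor of $Z_{\lambda}$.
\item If $t=s_{\alpha,k}$ and $\depth H_{\alpha,k}\geq(\lambda,\alpha^{+})$, then $B_{\lambda}t\cap B_{\lambda}=\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u\in B_{\lambda}$, and suppose $H_{\alpha,k}$ separates $v$ from $x=u(v)$. Then $(\alpha,x)-k$ lies between $0$ and $(\alpha,x-v)$. Hence
\[
s_{\alpha,k}(x)-v=(x-v)-\bigl((\alpha,x)-k\bigr)\alpha^{\vee}
\]
lies on the segment from $x-v$ to $s_{\alpha,0}(x-v)$. Since $P_{\lambda}$ is convex and $W$-stable, $s_{\alpha,k}u\in B_{\lambda}$. So $B_{\lambda}$ is a lower set.

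Let $u$ be maximal among the elements indexing composition factors of $Z_{\lambda}$. Then $u$ has a nonzero coefficient in the class $[Z_{\lambda}]\in\Z[\Wext]$. By (Z2), $u=\tau_{\mu}$ for a weight $\mu$ of $E_{\lambda}$. Since $\mu\in P_{\lambda}$, we get $u\in B_{\lambda}$.

(2) Suppose $u$ and $ut$ both lie in $B_{\lambda}$. Let $\beta$ be the image of $\alpha$ under the linear part of $u$. Then
\[
ut(v)-u(v)=\bigl(k-(\alpha,v)\bigr)\beta^{\vee}
\]
is a difference of two points of $P_{\lambda}$. Every $x\in P_{\lambda}$ satisfies $|(\beta,x)|\leq(\lambda,\alpha^{+})$. Pairing with $\beta$ therefore gives $|k-(\alpha,v)|\leq(\lambda,\alpha^{+})$. But $0<(\alpha,v)<1$, so $|k-(\alpha,v)|$ is strictly greater than the depth of $H_{\alpha,k}$. This contradicts the hypothesis.
\end{proof}

\section{Cells and automata}\label{s:cells}

\subsection{}
The results of \S\ref{s:wall} restrict how the unipotent class can change across a given hyperplane.

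\begin{proposition}\label{prop:dynkin}
Let $w\in\Waff$ and $s\in\Saff$, and let $H_{\alpha,k}$ be the hyperplane separating $w$ from $ws$. If $\lambda\in\Lambda$ is dominant and $\depth H_{\alpha,k}\geq(\lambda,\alpha^{+})$, then $(\lambda,h_{w})=(\lambda,h_{ws})$.

In particular, $h_{w}-h_{ws}$ is a linear combination of those simple roots whose coefficient in $\alpha^{+}$ exceeds the depth of $H_{\alpha,k}$.
\end{proposition}

\begin{proof}
By (Z1) and Lemma \ref{lem:polytope}, Proposition \ref{prop:cross} applies to $F=Z_{\lambda}$ and $B=B_{\lambda}$. So for each $j\geq0$, the morphism $(M_{\lambda}-1)^{j}*\IC_{w}$ vanishes if and only if $(M_{\lambda}-1)^{j}*\IC_{ws}$ does. By Proposition \ref{prop:monodromy}, the nonnegative integers $(\lambda,h_{w})$ and $(\lambda,h_{ws})$ are equal. For the last statement take $\lambda=\omega_{i}$.
\end{proof}

We can now prove the main result.

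\begin{theorem}\label{thm:main}
Let $\nu(\alpha)=m(\alpha)-1$. Then every right cell and every two-sided cell of $\Waff$ is a union of regions of $\sH_{\nu}$.
\end{theorem}

\begin{proof}
Suppose $w<ws$ are separated by a hyperplane $H_{\alpha,k}$ that is not in $\sH_{\nu}$. Its depth is at least $m(\alpha)$, so $h_{w}=h_{ws}$ by Proposition \ref{prop:dynkin}. By (C5) we have $a(w)=a(ws)$. Since $ws\leq_{R}w$, (C2) shows that $w$ and $ws$ lie in the same right cell.

A region of $\sH_{\nu}$ is convex. Hence any two of its alcoves are joined by a sequence of adjacent alcoves crossing no hyperplane of $\sH_{\nu}$, and so they lie in one right cell. Two-sided cells are unions of right cells, and the theorem follows.
\end{proof}

\subsection{}
We recall Gunnells's automaton \cite[Proposition 3.3, Theorem 3.5, Remark 3.6]{Gu}, which extends a construction of Eriksson and Headley. For any $\nu$ depending only on root length, there is a deterministic automaton over the alphabet $\Saff$ whose states are the regions of $\sH_{\nu}$. It can read a word to the end if and only if the word is reduced. After reading a reduced expression of $w$, it is in the region containing $w^{-1}A_{0}$.

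Let $\kappa$ be the Coxeter number of $\Phi$. The arrangement $\sH_{N}$ has $((N+1)\kappa+1)^{r}$ regions, by \cite{At} in the classical types and \cite{Yo} in general.

\begin{corollary}\label{cor:automaton}
Let $m$ be the largest coefficient of the highest root, so that $m\leq2$ in the classical types and $m\leq6$ always. For every left or two-sided cell $C$, the language $\Reduced(C)$ is accepted by a deterministic automaton with at most $(m\kappa+1)^{r}$ states. The states and transitions are those attached to $\sH_{\nu}$, for $\nu$ as in Theorem \ref{thm:main}, and only the accepting states depend on $C$.
\end{corollary}

\begin{proof}
The set $C^{-1}$ is a right or two-sided cell, hence a union of regions of $\sH_{\nu}$. Take these regions as the accepting states. The count follows from $\sH_{\nu}\subset\sH_{m-1}$.
\end{proof}

Reversing words gives automata for the right cells. Reading off $m(\alpha)$ from the table in \S\ref{ss:results}, we also obtain:

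\begin{corollary}\label{cor:BD}
Conjecture \ref{conj:gunnells} holds for $\widetilde B_{n}$ and $\widetilde D_{n}$, for all $n$.
\end{corollary}

\section{Optimality in the classical types}\label{s:sharp}

\subsection{}
In this section we exhibit hyperplanes of depth $1$ across which the $a$-function jumps. The cells of the smallest groups below have long been known \cite{L1,Du88,Shi94}, but we need examples in every rank. We use two tools.

First, call the passage from $w$ to $sw$ a \emph{left move} if neither of $L(w)$ and $L(sw)$ contains the other. Directly from the definition of cells, a left move stays inside a left cell. \emph{Right moves} are defined symmetrically. Both kinds of move preserve $a$.

Second, let $p$ be a point in the closure of $wA_{0}$, and suppose that every hyperplane through $p$ separates $wA_{0}$ from $A_{0}$. The stabilizer of $w^{-1}(p)$ is then generated by a subset $J\subset R(w)$, and $\ell(w_{J})$ is the number of hyperplanes through $p$. So (C1) gives
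\begin{equation}\label{eq:corner}
a(w)\geq\#\{\text{hyperplanes through }p\}.
\end{equation}

\subsection{}\label{ss:coords}
We take $V=\R^{n}$. The roots are $\pm e_{i}\pm e_{j}$, together with $\pm e_{i}$ in type $B_{n}$ and $\pm2e_{i}$ in type $C_{n}$. For $1\leq i<n$, the generator $s_{i}$ exchanges $x_{i}$ and $x_{i+1}$, and $A_{0}$ satisfies $x_{i}>x_{i+1}$. The other two generators, and the corresponding inequalities for $A_{0}$, are as follows.
\[
\begin{array}{llll}
s_{0}&(C_{n})&x_{1}\mapsto1-x_{1}&x_{1}<1/2\\
s_{0}&(B_{n},D_{n})&(x_{1},x_{2})\mapsto(1-x_{2},1-x_{1})&x_{1}+x_{2}<1\\
s_{n}&(B_{n},C_{n})&x_{n}\mapsto-x_{n}&x_{n}>0\\
s_{n}&(D_{n})&(x_{n-1},x_{n})\mapsto(-x_{n},-x_{n-1})&x_{n-1}+x_{n}>0
\end{array}
\]
A point $x$ lying on no hyperplane belongs to a unique alcove $wA_{0}$. We write $a(x)=a(w)$ and $L(x)=L(w)$, and record descents by their indices. Then $L(x)$ is the set of inequalities that $x$ violates, and left multiplication by $s_{i}$ is the action of $s_{i}$ on $x$. The numbers $\varepsilon,\varepsilon_{i}$ below are positive and sufficiently small.

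We start with the counterexample.

\begin{proposition}\label{prop:Cshort}
In type $\widetilde C_{n}$, $n\geq4$, the hyperplane $x_{3}-x_{4}=-1$ separates two adjacent alcoves, one with $a=5$ and one with $a\geq6$.
\end{proposition}

\begin{proof}
Choose $0.1>x_{5}>\dotsb>x_{n}>0$, and abbreviate these coordinates by $*$. For $q\in\{0.25,\,0.35\}$ put
\[
x(q)=(1.6,\ 0.55,\ -0.7,\ q,\ *).
\]
Neither point lies on a hyperplane, and the only hyperplane between them is $x_{3}-x_{4}=-1$. We apply the same left moves to both.

We have $L(x(q))=\{0,3\}$. Apply in turn $s_{3},\dotsc,s_{n},\dotsc,s_{3}$. The entry $-0.7$ travels to position $n$, changes sign, and returns to position $3$. The successive descent sets are $\{0,4\},\dotsc,\{0,n\},\dotsc,\{0,2\}$. Continue with $s_{0},s_{1},s_{2}$:
\[
\begin{array}{ll}
(1.6,\ 0.55,\ 0.7,\ q,\ *)&\{0,2\}\\
(-0.6,\ 0.55,\ 0.7,\ q,\ *)&\{1,2\}\\
(0.55,\ -0.6,\ 0.7,\ q,\ *)&\{0,2\}\\
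(0.55,\ 0.7,\ -0.6,\ q,\ *)&\{0,1,3\}.
\end{array}
\]
Next send the entry $-0.6$ to position $n$, change its sign, and bring it back to position $4$. The descent sets are $\{0,1,4\},\dotsc,\{0,1,n\},\dotsc,\{0,1,3\}$. Every step has been a left move, and we have reached $(0.55,\,0.7,\,q,\,0.6,\,*)$.

The subgroup generated by $s_{0},\dotsc,s_{3}$ acts by signed permutations on the coordinates $z_{i}=1/2-x_{i}$, $1\leq i\leq4$. Our point has $z=(-0.05,\,-0.2,\,0.5-q,\,-0.1)$, so its alcove belongs to this subgroup. We denote an element of the subgroup by its value on $(1,2,3,4)$. Then $0$ is a left descent when $z_{1}<0$, and $i\in\{1,2,3\}$ is a left descent when $z_{i}>z_{i+1}$.

For $q=0.25$ we have reached $(-1,-3,4,-2)$, whose inverse is $(-1,-4,-2,3)$. For $q=0.35$ we have reached $(-1,-4,3,-2)$. Each of the following two columns is a sequence of left moves.
\[
\begin{array}{ll@{\qquad\qquad}ll}
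(-1,-4,-2,3)&\{0,1\}&(-1,-4,3,-2)&\{0,1,3\}\\
(-4,-1,-2,3)&\{0,2\}&(-1,3,-4,-2)&\{0,2\}\\
(4,-1,-2,3)&\{1,2\}&(3,-1,-4,-2)&\{1,2\}\\
(-1,4,-2,3)&\{0,2\}&(3,-4,-1,-2)&\{1,3\}\\
(-1,-2,4,3)&\{0,1,3\}&(-4,3,-1,-2)&\{0,2,3\}\\
&&(4,3,-1,-2)&\{1,2,3\}
\end{array}
\]
The left column ends at $w_{\{0,1,3\}}$, which has length $5$. The right column ends at an element with left descent set $\{1,2,3\}$, and $w_{\{1,2,3\}}$ has length $6$. By (C1), $a(x(0.25))=5$ and $a(x(0.35))\geq6$.
\end{proof}

\begin{proposition}\label{prop:long}
In types $\widetilde B_{n}$ $(n\geq3)$, $\widetilde C_{n}$ $(n\geq2)$, and $\widetilde D_{n}$ $(n\geq4)$, there is a long root $\alpha$ such that $H_{\alpha,2}$ separates two adjacent alcoves with different values of $a$.
\end{proposition}

\begin{proof}
In each case we give two points $x,x'$ near a point $p$, separated only by $H_{\alpha,2}$. Every hyperplane through $p$ will separate $x'$ from $A_{0}$, so that \eqref{eq:corner} bounds $a(x')$ from below.

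\emph{Type $\widetilde C_{n}$.} Take $\alpha=2e_{1}$ and $p=(1,\frac12,\dotsc,\frac12)$. There are $(n-1)^{2}+1$ hyperplanes through $p$. Let
\[
x=(1-\varepsilon,\ \tfrac12+\varepsilon_{2},\dotsc,\tfrac12+\varepsilon_{n}),\qquad\varepsilon_{2}<\dotsb<\varepsilon_{n},
\]
and let $x'$ have first coordinate $1+\varepsilon$ instead. Then $a(x')\geq(n-1)^{2}+1$.

Apply $s_{0},s_{1},\dotsc,s_{n-1}$ to $x$ in turn. At each stage the descent set is $\{0,\dotsc,n-1\}$ with one index omitted. Starting from $x$, the omitted indices are $1,0,1,2,\dotsc,n-1$, so these are left moves. They end at $(\frac12+\varepsilon_{2},\dotsc,\frac12+\varepsilon_{n},\varepsilon)$, which lies in $w_{J}A_{0}$ for $J=\{0,\dotsc,n-2\}$. Hence $a(x)=(n-1)^{2}$.

\emph{Type $\widetilde B_{n}$.} Take $\alpha=e_{1}+e_{2}$ and $p=(\frac32,\frac12,p_{3},\dotsc,p_{n})$, where $\frac12>p_{3}>\dotsb>p_{n}>0$. The hyperplanes through $p$ are $x_{1}-x_{2}=1$ and $x_{1}+x_{2}=2$. Let
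\[
x=(\tfrac32,\ \tfrac12-\varepsilon,\ p_{3},\dotsc,p_{n}),\qquad x'=x+2\varepsilon e_{1}.
\]
Then $a(x')\geq2$. Apply $s_{0},s_{2},\dotsc,s_{n},\dotsc,s_{2}$ to $x$ in turn. Starting from $x$, the descent sets are $\{0\},\{2\},\dotsc,\{n\},\dotsc,\{2\},\{0\}$. The last point is $(\frac12+\varepsilon,\frac12,p_{3},\dotsc,p_{n})\in s_{0}A_{0}$. Hence $a(x)=1$.

\emph{Type $\widetilde D_{n}$.} Take $\alpha=e_{1}+e_{3}$ and $p=(\frac32,1,\frac12,p_{4},\dotsc,p_{n-1},0)$, where $\frac12>p_{4}>\dotsb>p_{n-1}>0$. The hyperplanes through $p$ are $x_{1}-x_{3}=1$, $x_{1}+x_{3}=2$, and $x_{2}\pm x_{n}=1$. Let
\[
x=(\tfrac32,\ 1+2\varepsilon,\ \tfrac12-\varepsilon,\ p_{4},\dotsc,p_{n-1},\ \varepsilon),\qquad x'=x+2\varepsilon e_{1}.
\]
Then $a(x')\geq4$, and we will show that $a(x)=3$.

We have $L(x)=\{0\}$ and $L(s_{0}x)=\{2\}$, where
\[
s_{0}x=(-2\varepsilon,\ -\tfrac12,\ \tfrac12-\varepsilon,\ p_{4},\dotsc,p_{n-1},\ \varepsilon).
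\]
The alcove of $s_{0}x$ belongs to the finite Weyl group $W$. We denote an element of $W$ by its value on $(n,\dotsc,2,1)$, so that this alcove is $(-2,-n,n-1,\dotsc,3,1)$.

Move the entry $-n$ to position $n-1$. The descent set is $\{1,j\}$ when this entry is in position $j$, $3\leq j\leq n-2$, and it is $\{1,n-1,n\}$ at the end. Then move the entry $-2$ to position $n-3$. The descent set is $\{j,n-1,n\}$ when this entry is in position $j$. These left moves lead to
\[
y=(n-1,\dotsc,4,\ -2,\ 3,\ -n,\ 1).
\]
For $j<n$, right multiplication by $s_{j}$ exchanges the absolute values $n+1-j$ and $n-j$. One finds $R(ys_{1}\dotsb s_{j-1})=\{j,n-1,n\}$ for $1\leq j\leq n-3$. So right moves lead from $y$ to
\[
ys_{1}\dotsb s_{n-4}=(n,\dotsc,5,\ -2,\ 3,\ -4,\ 1)=gbg,
\]
where $b=s_{n-2}$ and $g=s_{n-3}s_{n-1}s_{n}$.

The element $gbg$ lies in a parabolic subgroup of type $D_{4}$, with longest element $w_{0}=(gb)^{3}$, and by (C4) we may compute there. In $D_{4}$ the values of $a$ are $0,1,2,3,6,7,12$. Multiplication by $w_{0}$ takes the elements with $a>3$ to the elements with $a<3$ \cite[Chapters 4 and 5]{L84}. Now $gbg$ and $gbg\cdot w_{0}=bgb$ both have reduced expressions containing $g$ as a factor. By (C1), both have $a\geq a(g)=3$. Hence $a(gbg)=3$.
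\end{proof}

\begin{theorem}\label{thm:sharp}
Let $\Phi$ be of classical type, other than $C_{3}$, and let $\nu\colon\Phi^{+}\to\Z_{\geq0}$ depend only on root length. The following are equivalent:
\begin{enumerate}
\item every right cell of $\Waff$ is a union of regions of $\sH_{\nu}$;
\item every two-sided cell of $\Waff$ is a union of regions of $\sH_{\nu}$;
\item $\nu(\alpha)\geq m(\alpha)-1$ for all $\alpha\in\Phi^{+}$.
\end{enumerate}
In particular, Conjecture \ref{conj:gunnells} is false for $\widetilde C_{n}$ when $n\geq4$.
\end{theorem}

\begin{proof}
Theorem \ref{thm:main} shows that (3) implies (1), and clearly (1) implies (2). Assume (2). Then $a$ is constant on each region, so $\sH_{\nu}$ contains the hyperplanes of Propositions \ref{prop:Cshort} and \ref{prop:long}. These have depth $1$. Hence $\nu\geq1$ on the long roots of $B_{n}$, $C_{n}$, $D_{n}$, and on the short roots of $C_{n}$ for $n\geq4$. In all the remaining cases $m(\alpha)=1$.
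\end{proof}

\begin{remark}
For $\widetilde C_{3}$, the computation reported in \cite{Gu} shows that one may take $\nu=0$ on the short roots, and Proposition \ref{prop:long} shows that $\nu\geq1$ is needed on the long roots. So $\widetilde C_{4}$ is the first group of this family for which Conjecture \ref{conj:gunnells} fails.
\end{remark}

\begin{remark}
In the exceptional types Theorem \ref{thm:main} need not be optimal, and for $\widetilde G_{2}$ it is not, since Conjecture \ref{conj:gunnells} holds there \cite{Gu}. We do not know whether $N=1$ suffices for $\widetilde F_{4}$, $\widetilde E_{6}$, $\widetilde E_{7}$, $\widetilde E_{8}$.

Proposition \ref{prop:dynkin} does limit where it could fail. In type $\widetilde E_{6}$, for instance, suppose a hyperplane outside $\sH_{1}$ separates adjacent alcoves $w,ws$ in different cells. Then $h_{w}-h_{ws}$ is a nonzero multiple of the simple root at the branch node. By the list of weighted Dynkin diagrams \cite[\S8.4]{CM}, the two unipotent classes must be $D_{4}(a_{1})$ and $A_{3}+A_{1}$, or $E_{6}(a_{3})$ and $A_{5}$.
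\end{remark}

\end{document}
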